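\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}
  {\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Frieze}{\operatorname{Frieze}}
\newcommand{\YFrieze}{\operatorname{YFrieze}}

\title{Minimal lattice configurations and $\mathbf{Y}$-frieze patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

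\begin{abstract}
We give a short proof that every $\Y$-frieze pattern of type $A$ comes from a Conway--Coxeter frieze pattern. This was conjectured by de Saint Germain and proved by Short--Zabolotskii and by Tsang--Wilson. We write the entries of the $\Y$-frieze pattern as cross-ratios of integer vectors, and choose the vectors so that the sum of consecutive determinants is least. Their determinants then form the required frieze pattern. We also give a short proof of the Fuss--Catalan enumeration of $\Y$-frieze patterns.
\end{abstract}

\maketitle

\section{Introduction}

Frieze patterns go back to Coxeter's paper \cite{Cox} of 1971. A frieze pattern of width $w$ consists of $w$ staggered rows of positive integers, placed between two rows of $1$s, in which
\[
WE=1+NS\qquad\text{for each diamond}\qquad
\begin{matrix}&N&\\ W&&E\\ &S&\end{matrix}.
\]
Conway and Coxeter \cite{CC} matched these arrays with the triangulations of a $(w+3)$-gon. Their entries were later recognised as values of cluster variables of type $A$ \cite{CCh}, and as determinants along closed paths in the Farey graph \cite{MOT}.

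Cluster theory has a second kind of variable, whose recurrences include Zamolodchikov's $\Y$-systems \cite{Zam,FZ}. The corresponding arrays are the $\Y$-frieze patterns of de Saint Germain \cite{dSG1}. Here the $w$ rows of positive integers lie between two rows of $0$s, and the rule for a diamond becomes
\[
WE=(1+N)(1+S).
\]
The second non-trivial row of a frieze pattern is always the first non-trivial row of a $\Y$-frieze pattern, and this defines a map $p_w$ from the former to the latter. Different frieze patterns can have the same image, in which case they are called $\Y$-equivalent. De Saint Germain conjectured that $p_w$ is onto \cite{dSG1,dSG2}. The conjecture was proved in 2026 by Short and Zabolotskii \cite{SZ} and, independently, by Tsang and Wilson \cite{TW}, who also deduced an enumeration.

The purpose of this paper is to simplify the proofs. Section \ref{sec:prelim} fixes notation, Section \ref{sec:equiv} counts the $\Y$-equivalence classes, and Section \ref{sec:class} shows that $p_w$ is onto. The proof of surjectivity takes about a page and does not depend on Section \ref{sec:equiv}.

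The \textbf{main results}, which are Theorems A and B of \cite{TW}, read as follows.

\begin{maintheorem}{A}[Theorem \ref{thm:main}]\label{thm:A}
For each $\Y$-frieze pattern $B$ of width $w$ there is a frieze pattern $A$ of width $w$ with $p_w(A)=B$.
\end{maintheorem}

\begin{maintheorem}{B}[Corollary \ref{cor:count}]\label{thm:B}
Write $C^{(k)}_m=\frac{1}{(k-1)m+1}\binom{km}{m}$ for the Fuss--Catalan numbers. For $w\geq1$, the number of $\Y$-frieze patterns of width $w$ is
\[
N_w:=\begin{cases}
C^{(2)}_{w+1} & \text{if $w$ is even},\\[1ex]
C^{(2)}_{w+1}-C^{(3)}_{(w+1)/2} & \text{if $w\equiv1\pmod 4$},\\[1ex]
C^{(2)}_{w+1}-C^{(3)}_{(w+1)/2}-C^{(5)}_{(w+1)/4} & \text{if $w\equiv3\pmod 4$}.
\end{cases}
\]
\end{maintheorem}

Tsang and Wilson prove Theorem \ref{thm:A} by induction on the width, using three cutting operations, each analysed separately for the two parities of $w$. Short and Zabolotskii first lift $B$ to a frieze pattern with rational entries, and then show that the lift can be rescaled to an integral one. (For their method we rely on the summary in \cite[Section 1]{TW}.) We instead work with integers from the start, and allow the constant $1$ in the diamond rule to be a product $d_id_j$ of positive integers. One congruence shows that the $d_i$ can be lowered unless they all equal $1$. There are therefore no denominators to control, no induction on the width and no parity cases. Neither the Conway--Coxeter theorem nor the periodicity of the patterns is needed, and the only identity used is the three-term Pl\"ucker relation.

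Several ingredients are known. Solving the type $A$ $\Y$-system by cross-ratios goes back to Gliozzi and Tateo \cite{GT}; see also Volkov \cite{Vol}. Short and Zabolotskii deduce from surjectivity that $\Y$-frieze patterns are cross-ratios along Farey paths \cite[Theorem C]{SZ}, whereas cross-ratios are our starting point. Arrays obeying the relaxed diamond rule are the frieze patterns with coefficients of \cite{CHJ}, and passing to a sublattice of prime index is a standard device \cite[Chapter II]{Ser}. Our contribution to Theorem \ref{thm:A} is the minimisation in Proposition \ref{prop:min}. For Theorem \ref{thm:B} we use the same dissections into quadrilaterals and hexagons as \cite{TW}. The associated triangulations appear earlier in work of Andritsch \cite{And}, and the fibres of $p_w$ are also described in \cite{SZ}. We recover the dissections by reducing modulo an integer, in place of the inductive cutting in \cite{TW}.

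\section{Preliminaries and definitions}\label{sec:prelim}

Let $w\geq1$ and put $n=w+3$. Arrays are indexed as in \cite{dSG2}, by the pairs of integers $(i,j)$ with $i<j<i+n$. The entries with $2\leq j-i\leq n-2$ are called \emph{non-trivial}.

\begin{definition}[Frieze patterns]
A \emph{frieze pattern} of width $w$ is an array $A=(a_{i,j})$ of positive integers with $a_{i,i+1}=a_{i,i+n-1}=1$ and
\begin{equation}\label{eq:diamond}
a_{i,j}\,a_{i+1,j+1}=1+a_{i+1,j}\,a_{i,j+1}\qquad(2\leq j-i\leq n-2).
\end{equation}
Its \emph{quiddity sequence} is $a_i:=a_{i-1,i+1}$. We write $\Frieze(w)$ for the set of these arrays.
\end{definition}

\begin{definition}[$\Y$-frieze patterns]
A \emph{$\Y$-frieze pattern} of width $w$ is an array $B=(b_{i,j})$ with $b_{i,i+1}=b_{i,i+n-1}=0$, whose non-trivial entries are positive integers, and which satisfies
\begin{equation}\label{eq:Ydiamond}
b_{i,j}\,b_{i+1,j+1}=(1+b_{i+1,j})(1+b_{i,j+1})\qquad(2\leq j-i\leq n-2).
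\end{equation}
We write $\YFrieze(w)$ for the set of these arrays.
\end{definition}

\begin{remark}
The entry $(i,j)$ of \cite{TW} is our entry $(i-1,j+1)$. That paper adds two more constant rows on each side, which impose no further condition. It also admits the widths $-1$ and $0$, where every entry is prescribed and Theorem \ref{thm:A} is immediate.
\end{remark}

Each rule can be solved for the entry $(i,j+1)$, so a pattern of either kind is determined by its first non-trivial row. For $A\in\Frieze(w)$, the pattern $p_w(A)$ is the $\Y$-frieze pattern with $b_{i,i+2}=a_{i,i+3}$ for all $i$, which exists by \cite[Theorem A]{dSG1}. Since $a_{i-1,i+2}=a_ia_{i+1}-1$, we have
\begin{equation}\label{eq:equiv}
p_w(A)=p_w(A')\iff a_ia_{i+1}=a'_ia'_{i+1}\ \text{ for all }i.
\end{equation}

The following classical theorem is used only for the enumeration. The vertices of the $n$-gon are labelled cyclically by the integers modulo $n$.

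\begin{theorem}[Conway--Coxeter \cite{CC}]\label{thm:CC}
For a triangulation of the $n$-gon, let $a_i$ be the number of triangles at the vertex $i$. Then $(a_i)_{i\in\Z}$ is the quiddity sequence of a frieze pattern of width $n-3$, and each frieze pattern of this width arises from exactly one triangulation.
\end{theorem}

Our main tool is the following.

\begin{definition}[Configurations]
A \emph{configuration} is a sequence $v=(v_i)_{i\in\Z}$ in $\Q^2$ such that $v_{i+n}=-v_i$ for all $i$, and
\[
[i,j]:=\det(v_i,v_j)>0\qquad\text{whenever } i<j<i+n.
\]
It is \emph{integral} if every $v_i$ lies in $\Z^2$. We put $d_i:=[i,i+1]$, so that $d_{i+n}=d_i>0$.
\end{definition}

The condition $v_{i+n}=-v_i$ gives $[j,i+n]=[i,j]$. Hence any vectors $v_0,\dots,v_{n-1}$ with $[i,j]>0$ for $0\leq i<j<n$ extend uniquely to a configuration. Finally, the Pl\"ucker relation for the vectors $v_i,v_{i+1},v_j,v_{j+1}$ is
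\begin{equation}\label{eq:plucker}
[i,j]\,[i+1,j+1]=d_id_j+[i+1,j]\,[i,j+1].
\end{equation}

\section{$\Y$-equivalence of frieze patterns}\label{sec:equiv}

In this section we count the image of $p_w$, identifying frieze patterns with triangulations by Theorem \ref{thm:CC}. We first recall how a triangulation is placed in the Farey graph \cite{MOT}.

\begin{lemma}\label{lem:farey}
For every triangulation $T$ of an $n$-gon, $n\geq3$, there is an integral configuration such that $v_{i-1}+v_{i+1}=a_iv_i$ for all $i$, and $[i,j]=\pm1$ whenever $i$ and $j$ are joined by a side or a diagonal of $T$.
\end{lemma}

\begin{proof}
For a triangle take $(1,0),(1,1),(0,1)$. Any larger triangulation is obtained by gluing a triangle onto a side $\{i,i+1\}$ of a smaller one. Insert $v_i+v_{i+1}$ between $v_i$ and $v_{i+1}$, in every period, and renumber. The result is a configuration, and the two new sides have determinant $1$. The recurrence holds with coefficient $1$ at the new vertex, and with coefficients $a_i+1$ and $a_{i+1}+1$ at its neighbours.
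\end{proof}

\begin{definition}
Let $n$ be even and let $q\geq2$ be an integer. A triangulation of the $n$-gon is \emph{$q$-divisible} if $q\mid a_i$ for every even $i$.
\end{definition}

Let $q\in\{2,3\}$, and let $D$ be a dissection of the $n$-gon into $2q$-gons. A diagonal of $D$ cuts off a polygon with an even number of vertices, so the vertices of each cell alternate in parity. Joining the even vertices of each cell to one another gives a triangulation $D^{\mathrm{ev}}$, and joining the odd ones gives a triangulation $D^{\mathrm{od}}$. If $k_i$ cells of $D$ meet at the vertex $i$, then
\begin{equation}\label{eq:evod}
a_i(D^{\mathrm{ev}})=\begin{cases}qk_i& i\text{ even},\\ k_i& i\text{ odd},\end{cases}
\qquad\qquad
a_i(D^{\mathrm{od}})=\begin{cases}k_i& i\text{ even},\\ qk_i& i\text{ odd}.\end{cases}
\end{equation}

\begin{proposition}\label{prop:div}
Let $n$ be even. No triangulation of the $n$-gon is $q$-divisible with $q\geq4$. For $q\in\{2,3\}$, the map $D\mapsto D^{\mathrm{ev}}$ is a bijection from dissections into $2q$-gons to $q$-divisible triangulations.
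\end{proposition}

\begin{proof}
Call a diagonal \emph{even} if both of its ends are even. By \eqref{eq:evod} the triangulation $D^{\mathrm{ev}}$ is $q$-divisible, and deleting its even diagonals recovers $D$.

Conversely, let $T$ be $q$-divisible for some $q\geq2$, and take $v$ as in Lemma \ref{lem:farey}. Define a homomorphism $f\colon\Z^2\to\Z/q\Z$ by $f(u)=\det(v_1,u)$. We have $f(v_0)=-1$, $f(v_1)=0$ and $f(v_{i-1})+f(v_{i+1})=a_if(v_i)$. Inductively the right-hand side vanishes, because $q\mid a_i$ for even $i$ and $f(v_i)=0$ for odd $i$. Thus
\begin{equation}\label{eq:f}
f(v_i)=0\ \text{ for odd } i,\qquad f(v_i)=\pm1\ \text{ for even } i.
\end{equation}

The vectors at two joined vertices form a basis of $\Z^2$, and $f\neq0$, so no two odd vertices are joined. Hence each triangle of $T$ is bounded by exactly one or three even diagonals, according as it has an odd vertex or not.

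Consider an even diagonal $\{i,k\}$ and the two vertices opposite it. Their vectors are not parallel, and each has determinant $\pm1$ with both $v_i$ and $v_k$. They are therefore $\pm(v_i+v_k)$ and $\pm(v_i-v_k)$, on which $f$ takes the values $0$ and $\pm2$ in some order. Comparing with \eqref{eq:f} gives $q\in\{2,3\}$.

If $q=2$, both opposite vertices are odd, so the even diagonals pair off the triangles into quadrilaterals. If $q=3$, exactly one opposite vertex is odd. The triangles then fall into hexagons, each made of a triangle with three even vertices and its three neighbours. In both cases these cells form a dissection $D$ with $T=D^{\mathrm{ev}}$.
\end{proof}

\begin{theorem}\label{thm:image}
The image of $p_w$ has $N_w$ elements.
\end{theorem}

\begin{proof}
Suppose that $p_w(A)=p_w(A')$, and put $\lambda=a_0/a'_0$. By \eqref{eq:equiv},
\[
a_i=\lambda a'_i\ \text{ for even } i,\qquad a_i=\lambda^{-1}a'_i\ \text{ for odd } i.
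\]
In particular, the members of a fibre of $p_w$ have distinct values of $a_0$. If $n$ is odd, then $a_n=a_0$ and $a'_n=a'_0$ force $\lambda=1$, so $p_w$ is injective.

Let $n$ be even. Call $A$ \emph{redundant} if some $A'$ in its fibre has $a'_0<a_0$, so that each non-empty fibre has exactly one member that is not redundant. If $A$ is redundant, then $\lambda>1$ for such an $A'$, and $A$ is $q$-divisible, where $q\geq2$ is the numerator of $\lambda$ in lowest terms. Conversely, a $q$-divisible $A$ has the form $D^{\mathrm{ev}}$ by Proposition \ref{prop:div}. It is redundant, since by \eqref{eq:equiv} and \eqref{eq:evod} we may take $A'=D^{\mathrm{od}}$.

So the redundant patterns are the $2$-divisible ones and the $3$-divisible ones. These two classes are disjoint, as no pattern is $6$-divisible. Writing $P_k$ for the number of dissections of the $n$-gon into $k$-gons, we find that the image has $P_3-P_4-P_6$ elements. This also holds for odd $n$, when $P_4=P_6=0$. It is classical that $P_k=C^{(k-1)}_m$ if $n-2=m(k-2)$ for an integer $m$, and that $P_k=0$ otherwise \cite{HP}. Since $n-2=w+1$, the total is $N_w$.
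\end{proof}

\section{Classification of $\Y$-frieze patterns by minimisation}\label{sec:class}

To a configuration $v$ we attach the array of cross-ratios $Y(v)=(y_{i,j})$, where
\begin{equation}\label{eq:cross}
y_{i,j}=\frac{[i+1,j]\,[i,j+1]}{d_i\,d_j}\qquad(i<j<i+n).
\end{equation}
Each of $v_i,v_{i+1},v_j,v_{j+1}$ occurs once in the numerator and once in the denominator. Hence $Y(v)$ is unchanged by any substitution
\begin{equation}\label{eq:moves}
v_i\longmapsto c_i\,gv_i,\qquad\text{where } c_i=c_{i+n}\in\Q_{>0},\quad g\in\mathrm{GL}_2(\Q),\quad \det g>0,
\end{equation}
and such a substitution takes configurations to configurations.

\begin{proposition}\label{prop:exist}
Every $\Y$-frieze pattern $B$ equals $Y(v)$ for some integral configuration $v$.
\end{proposition}

\begin{proof}
For any configuration, $y_{i,i+1}=y_{i,i+n-1}=0$ and the other entries of $Y(v)$ are positive. By \eqref{eq:plucker} we have $1+y_{i,j}=[i,j][i+1,j+1]/(d_id_j)$, and so
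\[
y_{i,j}\,y_{i+1,j+1}
=\frac{[i+1,j]\,[i+2,j+1]}{d_{i+1}\,d_j}\cdot\frac{[i,j+1]\,[i+1,j+2]}{d_i\,d_{j+1}}
=(1+y_{i+1,j})(1+y_{i,j+1}).
\]
Thus $Y(v)$ satisfies \eqref{eq:Ydiamond}.

Now put $t_1=0$, $t_2=1$ and $t_{j+1}=t_j(1+1/b_{0,j})$ for $2\leq j\leq n-2$. Take $v_0=(1,0)$ and $v_j=(-t_j,1)$ for $1\leq j<n$. Then $[0,j]=1$ and $[i,j]=t_j-t_i>0$ for $1\leq i<j<n$, so these vectors define a configuration. Moreover,
\[
y_{0,j}=\frac{t_j}{t_{j+1}-t_j}=b_{0,j}\qquad(2\leq j\leq n-2).
\]
So $Y(v)$ and $B$ agree on the diagonal $i=0$. As the non-trivial entries are positive, \eqref{eq:Ydiamond} determines diagonal $i+1$ from diagonal $i$, working down from the top $0$. It also determines diagonal $i$ from diagonal $i+1$, working up from the bottom $0$. Hence $Y(v)=B$. Multiplying the vectors by a common denominator makes $v$ integral.
\end{proof}

The integrality of $B$ enters only in the next step.

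\begin{proposition}\label{prop:min}
Let $B$ be a $\Y$-frieze pattern. Among the integral configurations $v$ with $Y(v)=B$, choose one for which the positive integer $d_0+\dots+d_{n-1}$ is least. Then $d_i=1$ for all $i$.
\end{proposition}

\begin{proof}
Write $v_i=(r_i,s_i)$. Each $v_i$ is primitive, since otherwise we could lower the sum by dividing the vectors $v_{i+kn}$, $k\in\Z$, by $\gcd(r_i,s_i)$.

Suppose that a prime $\ell$ divides some $d_j$. After applying an element of $\mathrm{SL}_2(\Z)$, we may assume that $v_j=(0,1)$. Then $r_{j+1}=-d_j$ is divisible by $\ell$, so $s_{j+1}$ is not. For $j<i<j+n$ the entry $b_{j,i}$ is an integer, and \eqref{eq:cross} gives
\[
0\equiv d_j\,d_i\,b_{j,i}=[j+1,i]\,[j,i+1]\equiv s_{j+1}\,r_i\,r_{i+1}\pmod{\ell}.
\]
Since also $r_j=0$ and $r_{i+n}=-r_i$, it follows that \emph{for every $i\in\Z$, at least one of $r_i$ and $r_{i+1}$ is divisible by $\ell$}. Define
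\begin{equation}\label{eq:step}
v'_i=\begin{cases}(r_i/\ell,\ s_i)&\text{if }\ell\mid r_i,\\[0.5ex] (r_i,\ \ell s_i)&\text{if }\ell\nmid r_i.\end{cases}
\end{equation}
This is a substitution \eqref{eq:moves} with $g=\operatorname{diag}(1/\ell,1)$ and $c_i\in\{1,\ell\}$, so $v'$ is an integral configuration with $Y(v')=B$. Its consecutive determinants are $d'_i=c_ic_{i+1}d_i/\ell$. Thus $d'_i=d_i$ if $\ell$ divides exactly one of $r_i$ and $r_{i+1}$, and $d'_i=d_i/\ell$ if it divides both. The second case occurs for $i=j$, so the sum has decreased, a contradiction.
\end{proof}

\begin{example}
Let $B$ be the following $\Y$-frieze pattern of width $3$, with $(b_{0,2},b_{0,3},b_{0,4})=(1,1,2)$.
\[
\begin{matrix}
0&&0&&0&&0&&&&\\
&1&&2&&5&&1&&&\\
\cdots&&1&&9&&4&&1&&\cdots\\
&&&2&&5&&1&&2&\\
&&&&0&&0&&0&&0
\end{matrix}
\]
The proof of Proposition \ref{prop:exist} gives the vectors
\[
(1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (-4,1),\ (-6,1),
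\]
for which $(d_0,\dots,d_5)=(1,1,1,2,2,1)$. Take $\ell=2$ and $j=3$. As $v_3\equiv(0,1)\pmod 2$, no change of basis is needed, and \eqref{eq:step} yields
\[
(1,0),\ (0,1),\ (-1,2),\ (-1,1),\ (-2,1),\ (-3,1).
\]
Now every $d_i$ is $1$. The determinants of these vectors form the frieze pattern with $(a_0,\dots,a_5)=(3,2,1,3,2,1)$, whose image under $p_3$ is $B$.
\end{example}

\begin{theorem}\label{thm:main}
The map $p_w\colon\Frieze(w)\to\YFrieze(w)$ is surjective.
\end{theorem}

\begin{proof}
Let $B\in\YFrieze(w)$. By Propositions \ref{prop:exist} and \ref{prop:min}, we have $B=Y(v)$ for an integral configuration with every $d_i$ equal to $1$. The numbers $a_{i,j}:=[i,j]$, for $i<j<i+n$, are positive integers with $a_{i,i+1}=d_i=1$ and $a_{i,i+n-1}=d_{i-1}=1$. They satisfy \eqref{eq:diamond} by \eqref{eq:plucker}, and so form a frieze pattern $A$. Finally, \eqref{eq:cross} gives $b_{i,i+2}=[i+1,i+2][i,i+3]=a_{i,i+3}$, which says that $p_w(A)=B$.
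\end{proof}

Together with Theorem \ref{thm:image}, this gives the enumeration.

\begin{corollary}\label{cor:count}
For every $w\geq1$ we have $\lvert\YFrieze(w)\rvert=N_w$.
\end{corollary}

\end{document}
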